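\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\myk}{\mathcal{Y}_{kpz}}
\newcommand{\ppara}{\mathbin{\prec\!\!\!\prec}}
\newcommand{\hh}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\hb}{\hat\beta}

\title[A Short Proof for KPZ on the Real Line]{A Short Proof of Well-Posedness for the KPZ Equation on the Real Line}
\author{Claude}
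\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Perkowski and Rosati that the KPZ equation on the real line has a unique paracontrolled solution, which is a locally Lipschitz function of the extended noise and the initial condition. We rewrite the Cole--Hopf transformed equation as a classically well-posed linear system for two unknowns, and solve it on the whole time interval with one Neumann series. A chain rule, proved with Taylor's formula, carries the result back to the KPZ equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Kardar--Parisi--Zhang (KPZ) equation on $[0,T]\times\RR$,
\begin{equation}\label{eq:kpz}
Lh=\hh(\partial h)^2+\xi,\qquad h(0)=\bar h,
\end{equation}
where $\partial=\partial_x$, $L=\partial_t-\hh\partial^2$ and $\xi$ is space-time white noise. Perkowski and Rosati \cite[Theorem 3.19]{PR} proved that, once the noise has been lifted to suitable extended data, \eqref{eq:kpz} has a unique paracontrolled solution of sublinear growth. They also showed that this solution is locally Lipschitz in the data and that $e^h$ solves the rough heat equation. We give a short and self-contained proof of these statements (Theorem~\ref{thm:main}).

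The equation was proposed in \cite{KPZ} to describe growing interfaces. Its solution is too rough for $(\partial h)^2$ to make sense, and for a long time it was defined as the logarithm of the solution to the stochastic heat equation \cite{BG}. On the torus, Hairer \cite{Hai} gave a meaning to the equation itself. Gubinelli and Perkowski \cite{GP} then treated it with the paracontrolled calculus of \cite{GIP}.

On the line the noise is unbounded, so each multiplication by it costs a weight. Hairer and Labb\'e \cite{HL15,HL18} overcame this for linear equations by using weights that grow in time. The proof in \cite{PR} combines their weights with a lower bound for the Cole--Hopf transform. It rests on an abstract fixed point theorem in spaces of paracontrolled distributions, iterated over short time intervals, and on Schauder estimates for Young integrals in time. The structure of $h$ is then recovered by solving a second singular equation. Zhang, Zhu and Zhu \cite{ZZZ} later obtained polynomial weights without the Cole--Hopf transform, for initial conditions whose remainder has regularity above $3/2$. They use localisation, a Zvonkin transform and $L^p$ theory. The recent global results \cite{SS,BPSV} concern periodic or unweighted settings.

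Our proof makes three changes. First, we subtract two more explicit terms from $h$ before taking the exponential. This leads to a linear equation
\[
Lv=fv+(X+b)\,\partial v
\]
whose coefficients are functions of time, so that no estimate for Young integrals is needed. Here $X$ and $f$ have spatial regularity just below $-1/2$, and the only singular product is $X\partial v$.

The second change is the main one. Let $LZ=X$ and $LZ_f=f$, and put
\[
v^\flat=v-v\prec Z_f-\partial v\prec Z,
\]
where $\prec$ is the ordinary paraproduct. When we compute $Lv^\flat$, time derivatives fall on $v$, and we replace them using the equation. The pair $U=(v,v^\flat)$ then solves a closed system $LU=A(t)U$. The operator $A(t)$ acts at a single time, between ordinary weighted H\"older spaces, and loses fewer than two derivatives. Such a system is solved by a Neumann series, in a space that does not depend on the noise and involves no time regularity.

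Third, we describe the paracontrolled structure by one pointwise inequality, which Taylor's formula shows to be preserved by $\exp$ and $\log$. Existence, uniqueness and Lipschitz continuity then pass directly from $v$ to $h$.

Several ingredients are borrowed. The route through the Cole--Hopf transform is that of \cite{PR}, and so is the idea of bounding $v$ from below by reversing the sign of the potential. Our Lemma~\ref{lem:lower} is a rigorous form of the Feynman--Kac heuristic in \cite[Remark 3.11]{PR}. The time-dependent weights come from \cite{HL15}, and Lemmata~\ref{lem:comm} and~\ref{lem:ppara} are versions of estimates in \cite{GIP,GP}. The Leibniz rule for $L$ and the ordinary paraproduct is familiar in the field, see e.g.\ \cite{GPlect}. Mourrat and Weber \cite{MW} wrote the $\Phi^4_3$ equation as a system, Hoshino \cite{Hos} solved the periodic KPZ equation without the modified paraproduct, and separate reference functions for drift and potential appear in \cite{ZZZ}. Pointwise descriptions of controlled functions go back to \cite{Gub}, see also \cite{MP2}.

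\subsection{Structure}
Section~\ref{sec:prelim} fixes the function spaces and lists the classical facts that we use. Section~\ref{sec:kpz} states the problem and deduces the theorem from a result on the linear equation, which is proved in Section~\ref{sec:linear}. The appendices contain the proofs of the chain rule and of two estimates for the heat operator. No result of \cite{PR} is used.

\begin{remark}
Two details of the statement in the arXiv version of \cite{PR} have to be corrected: the definition of time regularity near $t=0$, and one blow-up exponent. As printed, both fail already for zero noise (Remark~\ref{rem:corrections}). We prove the corrected statement with the optimal exponent, for a larger range of parameters and with a larger uniqueness class.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We fix $T>0$, $\delta\in(0,1)$ and $\alpha\in(1/3,1/2)$.

\subsection{Littlewood--Paley Theory}
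A \emph{weight} is a function $z=p(k)e(l)$ with $k,l\ge0$, where
\[
p(k)(x)=(1+|x|)^k,\qquad e(l)(x)=\exp(l|x|^\delta).
\]
Each weight satisfies $z(y)\lesssim z(x)e^{\lambda|x-y|^\delta}$ for some $\lambda$. As in \cite{MP,PR} we work with tempered ultra-distributions, and with Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, whose kernels $\psi_j$ satisfy
\begin{equation}\label{eq:kernel}
\int|\psi_j(y)|\,|y|^\sigma e^{\lambda|y|^\delta}dy\lesssim2^{-j\sigma}\qquad\text{for all }\sigma,\lambda\ge0.
\end{equation}
Hence weights can be moved through the convolutions below, with constants that are uniform for bounded $k$ and $l$. The spaces $L^\infty_z$ and $\CC^\sigma_z$ have the norms
\[
\|f\|_{\infty,z}=\sup|f|/z,\qquad\|f\|_{\sigma,z}=\sup_j2^{j\sigma}\|\Delta_jf\|_{\infty,z}.
\]
With $S_i=\sum_{j<i}\Delta_j$ we set $f\prec g=\sum_iS_{i-1}f\,\Delta_ig$ and $f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg$. We write $P_t$ for the heat semigroup and $VF(t)=\int_0^tP_{t-t'}F(t')\,dt'$, the integral being taken block by block. We use the following standard facts, see \cite[Chapter 2]{BCD} and, for the weights, \cite{MP,Mar}.

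\begin{enumerate}
\item[(a)] We have $\partial\,\CC^\sigma_z\subset\CC^{\sigma-1}_z$, and $\CC^\sigma_z\subset L^\infty_z\subset\CC^0_z$ for $\sigma>0$. For $\sigma\in(0,1)$, $\CC^\sigma_z$ is the weighted H\"older space. If $f_j$ has spectrum in a dyadic annulus of size $2^j$ and $\|f_j\|_{\infty,z}\lesssim2^{-j\sigma}$, then $\sum_jf_j\in\CC^\sigma_z$.
\item[(b)] The following bilinear maps are bounded:
\begin{align*}
\prec\;&:L^\infty_{z_1}\times\CC^\sigma_{z_2}\to\CC^\sigma_{z_1z_2},\\
\prec\;&:\CC^\gamma_{z_1}\times\CC^\sigma_{z_2}\to\CC^{\gamma+\sigma}_{z_1z_2}\quad\text{if }\gamma<0,\\
\circ\;&:\CC^\gamma_{z_1}\times\CC^\sigma_{z_2}\to\CC^{\gamma+\sigma}_{z_1z_2}\quad\text{if }\gamma+\sigma>0.
\end{align*}
So if $\gamma+\sigma>0$, the product $fg=f\prec g+g\prec f+f\circ g$ is bounded with values in $\CC^{\gamma\wedge\sigma}_{z_1z_2}$.
\item[(c)] For some $c_0>0$ and all $t\le T$,
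\[
\|P_t\Delta_jf\|_{\infty,z}\lesssim e^{-c_0t4^j}\|\Delta_jf\|_{\infty,z},\qquad\|(P_t-1)\Delta_jf\|_{\infty,z}\lesssim(1\wedge t4^j)\|\Delta_jf\|_{\infty,z}.
\]
In particular $\|P_tf\|_{\sigma,z}\lesssim t^{-(\sigma-\gamma)_+/2}\|f\|_{\gamma,z}$. In these spaces the solution to $Ly=F$, $y(0)=y_0$ is unique and equals $P_ty_0+VF(t)$.
\end{enumerate}

\begin{lemma}\label{lem:comm}
For $\gamma\in(0,1)$ and $\sigma\in\RR$,
\begin{align}
\|\Delta_j(\phi\prec G)-\phi\,\Delta_jG\|_{\infty,z_1z_2}&\lesssim2^{-j(\gamma+\sigma)}\|\phi\|_{\gamma,z_1}\|G\|_{\sigma,z_2},\label{eq:comm}\\
\|\phi_1\prec(\phi_2\prec G)-(\phi_1\phi_2)\prec G\|_{\gamma+\sigma,z_1z_2z_3}&\lesssim\|\phi_1\|_{\gamma,z_1}\|\phi_2\|_{\gamma,z_2}\|G\|_{\sigma,z_3}.\label{eq:assoc}
\end{align}
\end{lemma}

\begin{proof}
At the point $x$, the function in \eqref{eq:comm} is a sum, over boundedly many $i$ near $j$, of
\[
\int\psi_j(x-y)\big(S_{i-1}\phi(y)-\phi(x)\big)\Delta_iG(y)\,dy.
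\]
Up to weights the bracket is $O(2^{-i\gamma}+|x-y|^\gamma)$, so \eqref{eq:kernel} gives \eqref{eq:comm}. By \eqref{eq:comm}, the $j$-th block of each term in \eqref{eq:assoc} equals $\phi_1\phi_2\Delta_jG+O(2^{-j(\gamma+\sigma)})$.
\end{proof}

\subsection{Time Dependence}
For $\mu\ge0$ the space $\MM^\mu\CC^\sigma_z$ has the norm $\sup_{0<t\le T}t^\mu\|f(t)\|_{\sigma,z}$. To treat space and time together, we call $K$ a \emph{test operator of size $\ell$} if either
\[
K=\Delta_j\ \text{ and }\ \ell=2^{-j},\qquad\text{or}\qquad Kf(t)=f(t+\tau)-f(t)\ \text{ and }\ \ell=\sqrt\tau,
\]
where $0<t<t+\tau\le T$. For $\sigma\in(0,2)$ the parabolic H\"older space $\LL^{\mu,\sigma}_z$ has the norm
\[
\|f\|_{\LL^{\mu,\sigma}_z}=\sup_{K,t}\,t^\mu\ell^{-\sigma}\|Kf(t)\|_{\infty,z}.
\]

\begin{lemma}\label{lem:elem}
Let $0\le\mu<(\alpha+1)/2$ and $\theta=\mu/(\alpha+1)$. Let $u\in\LL^{\mu,\alpha+1}_z$ and $\phi\in\LL^{\mu,\alpha}_z$. Then $\partial u\in\LL^{\mu,\alpha}_z$, the function $u$ extends to an element of $C([0,T];L^\infty_z)$, and
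\[
\|\phi(t)\|_{\infty,z}\lesssim t^{-\theta},\qquad\|u(t+\tau)-u(t)\|_{\infty,z}\lesssim t^{-\theta}\sqrt\tau.
\]
All bounds are linear in the norms of $u$ and $\phi$.
\end{lemma}

\begin{proof}
For the first claim apply
\[
\|\partial y\|_{\infty,z}\lesssim\sum_j\min\big(2^j\|y\|_{\infty,z},\,2^{-j\alpha}\|y\|_{\alpha+1,z}\big)\lesssim\|y\|_{\infty,z}^{\alpha/(\alpha+1)}\|y\|_{\alpha+1,z}^{1/(\alpha+1)}
\]
to $y=u(t+\tau)-u(t)$. On $[t,2t]$ the oscillation of $u$ is $O(t^{(\alpha+1)/2-\mu})$, and that of $\phi$ is $O(t^{\alpha/2-\mu})=O(t^{-\theta})$. Summing over dyadic intervals gives the extension of $u$ and, if $\mu>0$, the bound on $\phi$. For $\mu=0$ that bound is trivial. Finally $\min(1,t^{-\mu}\tau^{(\alpha+1)/2})\le t^{-\theta}\sqrt\tau$.
\end{proof}

The next two lemmata are proved in Appendix~\ref{app:schauder}.

\begin{lemma}[Schauder estimates]\label{lem:schauder}
Let $\sigma\in(0,2)$ and $\mu\ge0$. Then $\|P_\cdot y_0\|_{\LL^{\mu,\sigma}_z}\lesssim\|y_0\|_{\sigma-2\mu,z}$. If moreover $\nu\in[0,1)$, $\gamma<0$ and $\sigma\le\gamma+2-2(\nu-\mu)_+$, then
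\[
\|VF\|_{\LL^{\mu,\sigma}_z}\lesssim\|F\|_{\MM^\nu\CC^\gamma_z}.
\]
\end{lemma}

Solutions are defined in \cite{PR} through the modified paraproduct
\[
\phi\ppara Z=\sum_i(S_{i-1}Q_i\phi)\,\Delta_iZ,\qquad Q_i\phi(t)=\int4^i\varphi\big(4^i(t-t')\big)\phi(t')\,dt'.
\]
Here $\varphi$ is a smooth probability density with compact support in $[0,\infty)$. A function $\phi\in\LL^{\mu,\alpha}_z$ is extended to negative times by $\phi(0)$ if $\mu=0$, and by $0$ if $\mu>0$. We call a pair $(\mu,\nu)$ \emph{admissible} if
\[
0\le\mu<\tfrac{\alpha+1}2,\qquad0\le\nu<1,\qquad\text{and }\ \nu\ge\mu+\tfrac\alpha2\ \text{ unless }\mu=0.
\]

\begin{lemma}\label{lem:ppara}
Let $(\mu,\nu)$ be admissible, $\phi\in\LL^{\mu,\alpha}_{z_1}$ and $X\in\MM^0\CC^{\alpha-1}_{z_2}$. Put $Z=VX$, $\Pi=\phi\ppara Z$ and $z=z_1z_2$. Then, with constants proportional to the product of the norms of $\phi$ and $X$,
\begin{enumerate}
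\item[(i)] $\|K\Pi(t)-\phi(t)KZ(t)\|_{\infty,z}\lesssim t^{-\nu}\ell^{2\alpha+1}$ for every test operator $K$ of size $\ell$;
\item[(ii)] $\|(L\Pi-\phi\prec X)(t)\|_{2\alpha-1,z}\lesssim t^{-\nu}$;
\item[(iii)] $\|\Pi(t)\|_{\alpha-1,z}\lesssim t^{1-\mu}$.
\end{enumerate}
\end{lemma}

Finally we recall Young's product \cite{You}. Suppose that $m$ and $y$ are locally in $\LL^{0,\alpha+1}$ on $(0,T]\times\RR$. Then $mLy=m\,\partial_ty-\hh m\,\partial^2y$ is defined by Young integration, in $t$ for the first term and in $x$ for the second. This product is associative, and it is continuous in $(m,y)$ for the local $\LL^{0,\sigma}$ topology whenever $\sigma>1$. It is therefore the limit of $m(\rho_n*Ly)$ for space-time mollifiers $\rho_n$. In particular it agrees with the product (b) at fixed times if $Ly\in\MM^\nu\CC^{\alpha-1}_z$. We need no quantitative estimate for it.

\section{The Paracontrolled KPZ Equation}\label{sec:kpz}

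We pose the problem as in \cite{PR}, writing $Y_1,\dots,Y_4$ and $Z$ in place of their tree symbols, and $X_i=\partial Y_i$. The exponent $a$ measures the growth of the noise.

\begin{assumption}\label{ass:par}
$0\le6a/\delta<3\alpha-1$.
\end{assumption}

This covers the range $2/5<\alpha<1/2$, $6a/\delta<5\alpha-2$ of \cite{PR}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Term&Definition for smooth noise&Space\\\hline
$Y$&$LY=\xi$&$\LL^{0,\alpha}_{p(1+a)}$\\
$X$&$X=\partial Y$&$\MM^0\CC^{\alpha-1}_{p(a)}$\\
$Y_1$&$LY_1=\hh X^2-c_1$&$\LL^{0,2\alpha}_{p(a)}$\\
$Y_2$&$LY_2=XX_1$&$\LL^{0,\alpha+1}_{p(a)}$\\
$Y_3$&$LY_3=X_2\circ X+c_2$&$\LL^{0,2\alpha+1}_{p(a)}$\\
$Y_4$&$LY_4=\hh X_1^2-c_2$&$\LL^{0,2\alpha+1}_{p(a)}$\\
$\Theta$&$\Theta=\partial Z\circ X$, where $Z=VX$&$\MM^0\CC^{2\alpha-1}_{p(a)}$\\\hline
\end{tabular}
\medskip
\caption{The Extended Data. All $Y_i$ vanish at time zero.}\label{tab}
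\end{table}

\begin{definition}
\emph{Smooth data} are the tuples $\YY$ of Table~\ref{tab} built from $\xi\in LC^{\alpha/2}(\RR;C^\infty_b)$, $Y(0)\in C^\infty_b$ and $c_1,c_2\in\RR$. Their closure in the product of the listed spaces is denoted by $\myk$.
\end{definition}

All entries of smooth data lie in $C([0,T];C_b^\infty)$. White noise almost surely has a lift in $\myk$ \cite[Theorem 3.6]{PR}, but this probabilistic fact is separate from the deterministic theorem that we prove.

\begin{assumption}\label{ass:ic}
For some $\beta\in(0,2\alpha+1]$, the function $u_0=\bar h-Y(0)$ belongs to the closure of $C^\infty_b$ in $\CC^\beta_{p(\delta)}$.
\end{assumption}

The blow-up exponents associated with $\beta$ form the admissible pair
\[
\beta'=\hh(\alpha+1-\beta)_+,\qquad\hb=\hh(2\alpha+1-\beta).
\]

From now on a subscript $e$ stands for a weight $e(\kappa)$, where $\kappa$ may increase from one estimate to the next. Consider an estimate for a quantity that depends on the data $(\YY,u_0)$. We call it \emph{stable} if, on each bounded set of data, two things hold:
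\begin{itemize}
\item the constant and $\kappa$ can be chosen uniformly;
\item the difference of two such quantities obeys the same estimate, multiplied by the distance of the data.
\end{itemize}
Stability is preserved by sums and by bounded multilinear maps. This is how we keep track of Lipschitz continuity.

We first define the singular product at a fixed time. Let $\gamma\in(1-2\alpha,\alpha]$ and $s>2-\alpha$, and suppose that $u'\in\CC^\gamma_z$ and $u-u'\prec Z\in\CC^s_{zp(a)}$. Then
\[
\partial u-u'\prec\partial Z=\partial(u-u'\prec Z)+\partial u'\prec Z\in\CC^\eta_{zp(a)},\qquad\eta=(s-1)\wedge(\alpha+\gamma)>1-\alpha.
\]
By \eqref{eq:comm} we get $\Delta_i\partial u-u'\Delta_i\partial Z=O(2^{-i\eta})$. Hence the series in
\begin{equation}\label{eq:reso}
X\odot\partial u=u'\Theta+\sum_{|i-j|\le1}(\Delta_i\partial u-u'\Delta_i\partial Z)\,\Delta_jX
\end{equation}
converges absolutely in $L^\infty_{zp(2a)}$. The series is the sum of $X\circ(\partial u-u'\prec\partial Z)$ and the commutator $C(u',\partial Z,X)$ of \cite{GIP}. So \eqref{eq:reso} is the usual paracontrolled resonant product, the one used in \cite{PR}. The full product is
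\[
X\diamond\partial u=\partial u\prec X+X\prec\partial u+X\odot\partial u.
\]
It is linear in $(u,u')$, and it is the classical product if $u'=0$.

If all other arguments are fixed, $X\diamond\partial u-u'\Theta$ is a continuous function of $X\in\CC^{\alpha-1-\ve}_{p(a)}$ for small $\ve>0$. Replacing $X$ by $S_nX$ therefore gives
\begin{equation}\label{eq:limit}
X\diamond\partial u=\lim_{n\to\infty}\big[S_nX\,\partial u+u'(\Theta-\partial Z\circ S_nX)\big]\qquad\text{in }\CC^{\alpha-1-\ve}_e.
\end{equation}
In particular $X\diamond\partial u=X\partial u$ for smooth data.

\begin{definition}
For admissible $(\mu,\nu)$ and $s\in(2-\alpha,2\alpha+1]$, let $\DD^{\mu,\nu,s}$ be the space of pairs $(u,u')\in\LL^{\mu,\alpha+1}_e\times\LL^{\mu,\alpha}_e$ such that $u^\sharp:=u-u'\ppara Z\in\LL^{\nu,s}_e$.
\end{definition}

By Lemma~\ref{lem:ppara}(i), the condition on $u^\sharp$ is equivalent to
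\begin{equation}\label{eq:controlled}
\|Ku(t)-u'(t)KZ(t)\|_{\infty,e}\lesssim t^{-\nu}\ell^s\qquad\text{for all test operators }K.
\end{equation}
Together with \eqref{eq:comm} this gives $u-u'\prec Z\in\MM^\nu\CC^s_e$, so $X\diamond\partial u$ is defined for each $t>0$. The following lemma is proved in Appendix~\ref{app:chain}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $(u,u')\in\DD^{\mu,\nu,s}$. Suppose that $\Phi=\exp$ and $|u|\le Cp(\delta)$, or that $\Phi=\log$ and $u\ge e^{-Cp(\delta)}$, or that $\Phi(y)=y^2$. Then $(\Phi(u),\Phi'(u)u')\in\DD^{\mu,\nu,s}$ and
\begin{equation}\label{eq:chain}
X\diamond\partial\Phi(u)=\Phi'(u)\,(X\diamond\partial u),\qquad L\Phi(u)=\Phi'(u)Lu-\hh\Phi''(u)(\partial u)^2.
\end{equation}
Stable bounds on $(u,u')$ give stable bounds on $(\Phi(u),\Phi'(u)u')$, provided that $C$ is uniform on bounded sets of data. Moreover $e^{\pm u_0}\in\CC^\beta_e$, with a stable bound.
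\end{lemma}

By polarisation, the case $\Phi(y)=y^2$ gives the corresponding rules for products. To state the equations we put
\[
N=Y_3+Y_4,\qquad f_0=X_2\prec X+X\prec X_2+X_1X_2+\hh X_2^2.
\]

\begin{definition}\label{def:sol}
A \emph{paracontrolled solution to the KPZ equation} is a function $h=Y+Y_1+Y_2+h^P$ such that, with $h'=X_2+\partial h^P$, we have $(h^P,h')\in\DD^{\mu,\nu,2\alpha+1}$ for some admissible $(\mu,\nu)$, and
\begin{equation}\label{eq:hP}
Lh^P=LN+f_0+(X_1+X_2)\partial h^P+X\diamond\partial h^P+\hh(\partial h^P)^2,\qquad h^P(0)=u_0.
\end{equation}
A \emph{paracontrolled solution to the rough heat equation} with initial condition $e^{\bar h}$ is a function $w=e^{Y+Y_1+Y_2}w^P$ such that, with $w'=X_2w^P+\partial w^P$, we have $(w^P,w')\in\DD^{\beta',\hb,s}$ for some $s$, and
\begin{equation}\label{eq:wP}
Lw^P=w^PLN+f_0w^P+(X_1+X_2)\partial w^P+X\diamond\partial w^P,\qquad w^P(0)=e^{u_0}.
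\end{equation}
\end{definition}

For smooth data \eqref{eq:hP} says that $Lh=\hh(\partial h)^2-c_1+\xi$. Every solution in the sense of \cite[Definitions 3.3 and 3.5]{PR} is covered. Indeed, admissibility can be achieved by increasing $\nu$, and $w'\in\LL^{\beta',\alpha}_e$ follows from $w^P\in\LL^{\beta',\alpha+1}_e$ by Lemma~\ref{lem:elem}.

\subsection{Existence}
Put $u=h^P-N$. Since $(N,0)$ belongs to every space $\DD^{\mu,\nu,s}$, this does not affect the paracontrolled structure. Equation \eqref{eq:hP} becomes
\begin{equation}\label{eq:u}
Lu=f+b\,\partial u+X\diamond\partial u+\hh(\partial u)^2,\qquad u'=g+\partial u,\qquad u(0)=u_0,
\end{equation}
with coefficients
\[
g=X_2+\partial N,\qquad b=X_1+g,\qquad f=f_0+(X+X_1+X_2)\,\partial N+\hh(\partial N)^2.
\]
All these products are classical because $3\alpha>1$. The only terms of $f$ with regularity below $2\alpha-1$ are $X_2\prec X$ and $\partial N\prec X$. So by (b) and Lemma~\ref{lem:elem} we have stable bounds for
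\begin{equation}\label{eq:coeff}
g\in\LL^{0,\alpha}_{p(a)},\qquad b\in\MM^0\CC^{2\alpha-1}_{p(a)},\qquad f-g\prec X\in\MM^0\CC^{2\alpha-1}_{p(2a)}.
\end{equation}
By Lemma~\ref{lem:chain}, a function $u$ with $|u|\lesssim p(\delta)$ solves \eqref{eq:u} in $\DD^{\mu,\nu,s}$ if and only if $v=e^u$ solves, in the same space and with $v_0=e^{u_0}$, the linear equation
\begin{equation}\label{eq:v}
Lv=fv+b\,\partial v+X\diamond\partial v,\qquad v'=gv+\partial v,\qquad v(0)=v_0.
\end{equation}
The next result is proved in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:linear}
Let $f,g,b$ be any coefficients satisfying \eqref{eq:coeff}, and let $v_0\in\CC^\beta_e$. Then \eqref{eq:v} has a solution $(v,v')\in\DD^{\beta',\hb,2\alpha+1}$, and it has no other solution in any of the spaces $\DD^{\mu,\nu,s}$. The bounds on $(v,v')$ are stable if those on $f,g,b,v_0$ are.
\end{proposition}

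In order to take the logarithm we need a lower bound.

\begin{lemma}\label{lem:lower}
The solution $v$ to \eqref{eq:v} with $v_0=e^{u_0}$ satisfies $e^{-Cp(\delta)}\le v\le e^{Cp(\delta)}$, where $C$ is uniform on bounded sets of data.
\end{lemma}

\begin{proof}
Let $\tilde v$ be the solution with $(f,g,b,v_0)$ replaced by $(-f,-g,b,e^{-u_0})$. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:elem}, both $v$ and $\tilde v$ are bounded above by $e^{Cp(\delta)}$. It therefore suffices to show that $v\ge0$ and $v\tilde v\ge1$. By stability we may assume that $\YY$ is smooth and $u_0\in C_b^\infty$.

Then $f,b,X\in C([0,T];C_b^\infty)$, and the equation $Lv=fv+(X+b)\partial v$ has a classical solution in $C^1([0,T];C_b^\infty)$. It satisfies \eqref{eq:controlled}, because $Kv$ and $KZ$ are both $O(\ell^2)$. So by uniqueness it is our $v$, and the same applies to $\tilde v$. Fix $(t,x)$, let $W$ be a Brownian motion, and set
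\[
dB_r=(X+b)(t-r,B_r)\,dr+dW_r,\quad B_0=x,\qquad I=u_0(B_t)+\int_0^tf(t-r,B_r)\,dr.
\]
The Feynman--Kac formula gives $v(t,x)=\EE[e^I]$ and $\tilde v(t,x)=\EE[e^{-I}]$. By the Cauchy--Schwarz inequality the product of the two is at least $1$.
\end{proof}

\begin{proposition}\label{prop:exist}
The function $h^P=N+\log v$ defines a paracontrolled solution to the KPZ equation. It satisfies $|h^P|\lesssim p(\delta)$ and $(h^P,h')\in\DD^{\beta',\hb,2\alpha+1}$, and the bounds in this space are stable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lower} the chain rule applies to $u=\log v$. Thus $(u,v'/v)=(u,g+\partial u)$ lies in $\DD^{\beta',\hb,2\alpha+1}$ with stable bounds, and it solves \eqref{eq:u}. It remains to add $(N,0)$ and to note that $|N|\lesssim p(a)\le p(\delta)$.
\end{proof}

\subsection{Uniqueness}
We can now prove the theorem of \cite{PR}.

\begin{theorem}\label{thm:main}
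Let $\YY\in\myk$, and let Assumptions~\ref{ass:par} and~\ref{ass:ic} hold. Then the KPZ equation has exactly one paracontrolled solution $h$ with $\sup_t\|h^P(t)\|_{\infty,p(\delta)}<\infty$. It has the following properties.
\begin{enumerate}
\item[(i)] We have $(h^P,h')\in\DD^{\beta',\hb,2\alpha+1}$. The functions $t^{\beta'}h^P$, $t^{\beta'}h'$ and $t^{\hb}h^\sharp$ are continuous on $[0,T]$ with values in $\CC^{\alpha+1}_e$, $\CC^\alpha_e$ and $\CC^{2\alpha+1}_e$ respectively.
\item[(ii)] For every $M$ there is a $\kappa$ such that, for any two sets of data $(\YY,u_0)$ and $(\YY_*,u_{0,*})$ of norm at most $M$,
\begin{multline*}
\|h^P-h^P_*\|_{\LL^{\beta',\alpha+1}_{e(\kappa)}}+\|h'-h'_*\|_{\LL^{\beta',\alpha}_{e(\kappa)}}+\|h^\sharp-h^\sharp_*\|_{\LL^{\hb,2\alpha+1}_{e(\kappa)}}\\
\lesssim_M\|\YY-\YY_*\|_{\myk}+\|u_0-u_{0,*}\|_{\beta,p(\delta)}.
\end{multline*}
\item[(iii)] The function $w=e^h$ is the unique paracontrolled solution to the rough heat equation with initial condition $e^{\bar h}$. It satisfies (i) with $w^P,w',w^\sharp$ in place of $h^P,h',h^\sharp$.
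\end{enumerate}
\end{theorem}

\begin{proof}
Existence, the first claim in (i), and (ii) are Proposition~\ref{prop:exist}. If $h$ is any solution with $|h^P|\lesssim p(\delta)$, then $\exp(h^P-N)$ solves \eqref{eq:v} in some $\DD^{\mu,\nu,2\alpha+1}$. By Proposition~\ref{prop:linear} it equals $v$, which proves uniqueness. The continuity in (i) is clear for smooth $\YY$ and $u_0$, and it follows in general from (ii).

We turn to (iii). By Lemma~\ref{lem:chain}, the pair $w^P=e^{h^P}$, $w'=w^Ph'=X_2w^P+\partial w^P$ lies in $\DD^{\beta',\hb,2\alpha+1}$, and \eqref{eq:chain} turns \eqref{eq:hP} into \eqref{eq:wP}. The bounds are stable, so continuity in time follows as before.

Conversely, let $w^P$ be any solution to \eqref{eq:wP}, and put $y=e^{-N}w^P$. The product rules show that $y$ is paracontrolled with derivative $e^{-N}w'=gy+\partial y$, and that
\begin{align*}
Lw^P&=w^PLN+e^N\big(Ly-\hh(\partial N)^2y-\partial N\,\partial y\big),\\
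X\diamond\partial w^P&=e^N\big(X\diamond\partial y+yX\partial N\big).
\end{align*}
When we insert this into \eqref{eq:wP}, the terms $w^PLN$ cancel, and what remains is \eqref{eq:v} for $y$. Hence $y=v$.
\end{proof}

\begin{remark}\label{rem:corrections}
The statement differs from the printed one in two places.

(1) In \cite{PR} time regularity in $\LL^{\mu,\sigma}_z$ is measured by the $C^{\sigma/2}$ norm of $t\mapsto t^\mu f(t)$. For $\mu=0$ the resulting norm is equivalent to ours. For $\mu>0$ it is equivalent to ours plus $\sup_tt^{\mu-\sigma/2}\|f(t)\|_{\infty,z}$. If $\mu<\sigma/2$ the extra term forces $f(0)=0$. So for $\YY=0$ and $\beta<\alpha+1$ it excludes the constant solution $h=1$. Our spaces are larger, so our uniqueness statement contains the printed one. For $\mu<\sigma/2$, our norm controls the printed time-H\"older norm of $f-f(0)$.

(2) The exponent for $h^\sharp$ is printed as $\beta'\vee(1-\beta)$. When this number is at least $\hb$, our estimate implies the printed one. But for $1-2\alpha<\beta<2\alpha+1$ it is smaller than $\hb$, and (ii) fails for every exponent below $\hb$. To see this, take $\YY=0$ and $\bar h=n^{-\beta}\cos(nx)$, and compare with the zero solution. At $t=n^{-2}$,
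\[
h^\sharp=\log P_te^{\bar h}=e^{-1/2}n^{-\beta}\cos(nx)+O(n^{-2\beta}),
\]
so that $\|h^\sharp(t)\|_{2\alpha+1,e(\kappa)}\gtrsim n^{2\alpha+1-\beta}=t^{-\hb}$.
\end{remark}

\section{The Linear Equation in Weighted Spaces}\label{sec:linear}

This section proves Proposition~\ref{prop:linear}. For a function $y$ we write $y'=gy+\partial y$.

\subsection{A Classical System}
Let $Z_f=Vf$, which lies in $\MM^0\CC^{\alpha+1}_{p(2a)}$, and define
\[
\Gamma y=y\prec Z_f+\partial y\prec Z.
\]
By \eqref{eq:coeff} and Lemma~\ref{lem:ppara}(ii),(iii), the function $Z_f-g\ppara Z$ starts from zero and is mapped by $L$ into $\MM^0\CC^{2\alpha-1}_{p(2a)}$. So it lies in $\MM^0\CC^{2\alpha+1}_{p(2a)}$ by Lemma~\ref{lem:schauder}. By Lemma~\ref{lem:ppara}(i) and \eqref{eq:comm}, the same is true of $Z_f-g\prec Z$. Now
\[
\Gamma y-y'\prec Z=y\prec(Z_f-g\prec Z)+\big[y\prec(g\prec Z)-(gy)\prec Z\big],
\]
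and the same identity holds with $(f,X)$ in place of $(Z_f,Z)$. Hence \eqref{eq:assoc} gives, at each time,
\begin{equation}\label{eq:Gamma}
\|\Gamma y-y'\prec Z\|_{2\alpha+1,zp(2a)}+\|y\prec f+\partial y\prec X-y'\prec X\|_{2\alpha-1,zp(2a)}\lesssim\|y\|_{\alpha,z}.
\end{equation}

Let $r\in(2-2\alpha,\alpha+1]$ and $y\in\CC^r_z$, so that $y'\in\CC^{r-1}_{zp(a)}$. By \eqref{eq:Gamma}, the product $X\odot\partial\Gamma y$ is defined by \eqref{eq:reso} with derivative $y'$. It is the sum of $y'\Theta\in\CC^{2\alpha-1}_{zp(2a)}$ and an element of $L^\infty_{zp(3a)}$. Together with (b) this shows that
\begin{equation}\label{eq:R}
Ry=f\prec y+f\circ y+b\,\partial y+X\prec\partial y+X\odot\partial\Gamma y\quad\text{is bounded from }\CC^r_z\text{ to }\CC^{r+\alpha-2}_{zp(3a)}.
\end{equation}
If $v=\Gamma v+v^\flat$ with $v^\flat\in\CC^s_e$ and $s>2-\alpha$, the right-hand side of \eqref{eq:v} is therefore
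\[
v\prec f+\partial v\prec X+Rv+X\circ\partial v^\flat.
\]
On the other hand, the Leibniz rule applied to each term of the paraproducts gives
\begin{equation}\label{eq:leibniz}
L\Gamma v=\Gamma Lv+v\prec f+\partial v\prec X-\partial v\prec\partial Z_f-\partial^2v\prec\partial Z.
\end{equation}
Subtracting, we are led to the system
\begin{equation}\label{eq:system}
LU=AU,\qquad U=(v,v^\flat),\qquad U(0)=(v_0,v_0),
\end{equation}
where $A=A(t)$ is the $2\times2$ matrix of operators
\begin{align*}
A_{11}y&=y\prec f+\partial y\prec X+Ry,&A_{12}y&=X\circ\partial y,\\
A_{21}y&=Ry-\Gamma A_{11}y+\partial y\prec\partial Z_f+\partial^2y\prec\partial Z,&A_{22}y&=(1-\Gamma)A_{12}y.
\end{align*}
In \eqref{eq:system} we regard $v$ and $v^\flat$ as independent unknowns. Using Assumption~\ref{ass:par}, we fix
\[
0<2\ve<3\alpha-1-6a/\delta,\qquad r_1=2-2\alpha+2\ve,\qquad r_2=2-\alpha+\ve,
\]
and we set $E_l=\CC^{r_1}_{e(l)}\times\CC^{r_2}_{e(l)p(5a)}$. Note that $r_1<\alpha+1<r_2<2\alpha+1$.

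\begin{lemma}\label{lem:system}
Let $v_0\in\CC^\beta_{e(l)}$ and $\nu_0=\hh(r_2-\beta)_+$. For every $\nu\in[\nu_0,1)$, the system \eqref{eq:system} has exactly one solution with $\sup_tt^\nu\|U(t)\|_{E_{l+t}}<\infty$. This bound is stable.
\end{lemma}

\begin{proof}
By (b), $\Gamma$ maps $\CC^{\alpha-1}_z$ to $\CC^{2\alpha-1}_{zp(2a)}$, and $L^\infty_z$ to $L^\infty_{zp(2a)}$. With \eqref{eq:R} this gives the mapping properties in the following table, uniformly in time.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
&\text{from}&\text{to}&\text{exponent}\\\hline
A_{11}&\CC^{r_1}_z&\CC^{\alpha-1}_{zp(3a)}&\frac{r_1-\alpha+1}2+\frac{3a}\delta=1-\hh\big(3\alpha-1-\frac{6a}\delta-2\ve\big)\\
A_{12}&\CC^{r_2}_{zp(5a)}&L^\infty_{zp(6a)}&\frac{r_1}2+\frac{6a}\delta=1-\big(\alpha-\frac{6a}\delta-\ve\big)\\
A_{21}&\CC^{r_1}_z&\CC^{r_1+\alpha-2}_{zp(5a)}&\frac{r_2-r_1-\alpha+2}2=1-\frac\ve2\\
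A_{22}&\CC^{r_2}_{zp(5a)}&L^\infty_{zp(8a)}&\frac{r_2}2+\frac{3a}\delta=1-\hh\big(\alpha-\frac{6a}\delta-\ve\big)
\end{array}
\]
The last column is the power of $\tau^{-1}$ that it costs to return from the image of $E_l$ to $E_{l+\tau}$. Indeed, by (c), gaining $\sigma$ derivatives with $P_\tau$ costs $\tau^{-\sigma/2}$. Removing a weight $p(k)$ costs $\tau^{-k/\delta}$, because $p(k)e(l)\lesssim\tau^{-k/\delta}e(l+\tau)$.

Since $3\alpha-1<\alpha$, all four exponents are less than $1$. Denoting their maximum by $\omega$, we obtain
\begin{equation}\label{eq:volterra}
\|P_{t-t'}A(t')U\|_{E_{l+t}}\lesssim(t-t')^{-\omega}\|U\|_{E_{l+t'}},\qquad0\le t'<t\le T.
\end{equation}
The system is equivalent to $U=P_\cdot U(0)+VAU$, and $\|P_tU(0)\|_{E_{l+t}}\lesssim t^{-\nu_0}$ by (c). We use the norm $\sup_tt^\nu e^{-\lambda t}\|U(t)\|_{E_{l+t}}$. By \eqref{eq:volterra}, the norm of the operator $VA$ is at most a constant times
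\[
\sup_t\,t^\nu\int_0^te^{-\lambda(t-t')}(t-t')^{-\omega}\,t'^{-\nu}\,dt'\lesssim\lambda^{-(1-\omega)/2},
\]
where we used $e^{-y}\le y^{-(1-\omega)/2}$. For large $\lambda$ this is at most $1/2$, and the unique solution is $U=\sum_n(VA)^nP_\cdot U(0)$.

The bounds in the table are stable, since $A$ is built from the data by bounded multilinear maps. So the same $\lambda$ works on a bounded set of data, and \eqref{eq:volterra} holds for $A-A_*$ with the distance of the data as an extra factor. Stability now follows from
\[
U-U_*=(1-VA)^{-1}\big[P_\cdot(U(0)-U_*(0))+V(A-A_*)U_*\big].\qedhere
\]
\end{proof}

\subsection{Back to the Equation}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We have $\|Z(t)\|_{\alpha-1,p(a)}+\|Z_f(t)\|_{\alpha-1,p(2a)}\lesssim t$. So if $v\in\MM^\nu\CC^{r_1}_e$ with $\nu<1$, then $\Gamma v(t)\to0$ in $\CC^{\alpha-1}_e$ as $t\to0$.

\emph{Step 1: Uniqueness.} Let $v$ solve \eqref{eq:v} in $\DD^{\mu,\nu,s}$. By \eqref{eq:controlled}, \eqref{eq:comm} and \eqref{eq:Gamma}, the function $v^\flat=v-\Gamma v$ lies in $\MM^\nu\CC^s_e$. By \eqref{eq:leibniz}, the pair $(v,v^\flat)$ solves \eqref{eq:system}. Given two solutions, we take $\ve$ small, $l$ large and $\nu$ close to $1$. Then both pairs lie in the uniqueness class of Lemma~\ref{lem:system}, so they coincide.

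\emph{Step 2: Existence.} Let $(v,v^\flat)$ be given by Lemma~\ref{lem:system} with $\nu=\nu_0$. By \eqref{eq:system} and \eqref{eq:leibniz}, the function $v-\Gamma v-v^\flat$ solves the heat equation with zero initial condition, so it vanishes. Hence the first line of the system is \eqref{eq:v}.

\emph{Step 3: Regularity.} Write $Lv=G+H$, where
\[
G=v\prec f+\partial v\prec X\in\MM^{\nu_0}\CC^{\alpha-1}_e,\qquad H=Rv+X\circ\partial v^\flat\in\MM^{\nu_0}\CC^{r_1+\alpha-2}_e.
\]
Let $\gamma=r_2-\alpha-1$. Then $2(\nu_0-\beta')_+\le\gamma<r_1-1<\alpha$, and Lemma~\ref{lem:schauder} gives
\[
P_\cdot v_0+VH\in\LL^{\beta',\alpha+1}_e,\qquad VG\in\LL^{\beta',\alpha+1-\gamma}_e.
\]
As $\alpha+1-\gamma>1$, both $v$ and $\partial v$ are $O(t^{-\beta'})$ in $L^\infty_e$. Thus in fact $G\in\MM^{\beta'}\CC^{\alpha-1}_e$. A second application of Lemma~\ref{lem:schauder} gives $v\in\LL^{\beta',\alpha+1}_e$, and then $v'\in\LL^{\beta',\alpha}_e$ by Lemma~\ref{lem:elem}.

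We can now use \eqref{eq:R} with $r=\alpha+1$. Together with \eqref{eq:Gamma} and $\beta',\nu_0\le\hb$, it yields
\[
Lv-v'\prec X=(G-v'\prec X)+Rv+X\circ\partial v^\flat\in\MM^{\hb}\CC^{2\alpha-1}_e.
\]
By Lemma~\ref{lem:ppara}(ii),(iii), the function $v^\sharp=v-v'\ppara Z$ satisfies $Lv^\sharp\in\MM^{\hb}\CC^{2\alpha-1}_e$ and $v^\sharp(0)=v_0$. Lemma~\ref{lem:schauder} gives $v^\sharp\in\LL^{\hb,2\alpha+1}_e$. Every estimate in this step is multilinear in quantities with stable bounds, so it is stable.
\end{proof}

\appendix

\section{Exponential and Logarithm of Paracontrolled Functions}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\theta=\mu/(\alpha+1)$. For two points $(t,x)$ and $(t',y)$ with $t'\ge t$ we write
\[
Du=u(t',y)-u(t,x),\qquad d=|x-y|+\sqrt{t'-t}.
\]
In pointwise bounds we omit factors $e(\kappa)(x)\,e^{\kappa|x-y|^\delta}$, which are harmless by \eqref{eq:kernel}. With this convention, $\Phi$ and its first three derivatives are bounded on the segment between $u(t,x)$ and $u(t',y)$ in each of the three cases. Moreover, by Lemma~\ref{lem:elem},
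\begin{equation}\label{eq:incr}
|Du|\lesssim1\wedge t^{-\theta}d\le(t^{-\theta}d)^\eta\qquad\text{for all }\eta\in[0,1].
\end{equation}
Taylor's formula reads
\begin{equation}\label{eq:taylor}
D\Phi(u)-\Phi'(u(t,x))\,Du=(Du)^2\int_0^1(1-\lambda)\,\Phi''\big(u(t,x)+\lambda Du\big)\,d\lambda.
\end{equation}
Every test operator other than $\Delta_{-1}$ is either an increment $D$ or, since $\int\psi_j=0$, an integral of such increments against $\psi_j$. Hence
\begin{equation}\label{eq:paralin}
\|K\Phi(u)(t)-\Phi'(u(t))Ku(t)\|_{\infty,e}\lesssim(t^{-\theta}\ell)^\sigma\qquad\text{for all }\sigma\in[0,2].
\end{equation}
This also holds for $K=\Delta_{-1}$, where both terms are bounded.

Taking $\sigma=\alpha+1$ shows that $\Phi(u)\in\LL^{\mu,\alpha+1}_e$. Taking $\sigma=s$ shows that \eqref{eq:controlled} passes from $(u,u')$ to $(\Phi(u),\Phi'(u)u')$, because $\theta s\le\mu+\alpha\theta\le\nu$ by admissibility. Next, $|u'|\lesssim t^{-\theta}$ by Lemma~\ref{lem:elem}, and $|D\Phi'(u)|\lesssim(t^{-\theta}d)^\alpha$ by \eqref{eq:incr}. So $|D(\Phi'(u)u')|\lesssim t^{-\mu}d^\alpha$, which gives $\Phi'(u)u'\in\LL^{\mu,\alpha}_e$.

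For two sets of data, the derivatives of $\Phi$ up to order three are bounded on the convex hull of the four values involved. Therefore $\Phi(u)$, $\Phi'(u)$, the integral in \eqref{eq:taylor} and the integral in $D\Phi'(u)=Du\int_0^1\Phi''(u+\lambda Du)\,d\lambda$ all have stable pointwise bounds. The remaining factors are linear in $u$, $u'$ or the left-hand side of \eqref{eq:controlled}. Hence all the bounds above are stable.

The same argument applies to $u_0$, with $|Du_0|\lesssim|x-y|^{\beta/2}$ in place of \eqref{eq:incr}. It gives $\Delta_je^{\pm u_0}=\pm e^{\pm u_0}\Delta_ju_0+O(2^{-j\beta})$ with a stable bound, and so $e^{\pm u_0}\in\CC^\beta_e$.

It remains to prove \eqref{eq:chain}. Passing from $u$ to $\Phi(u)$ multiplies both $\partial u$ and $u'$ by $\Phi'(u)$, and therefore multiplies the bracket in \eqref{eq:limit} by $\Phi'(u)$. At a fixed time $\Phi'(u)\in\CC^1_e$, so this multiplication is continuous on $\CC^{\alpha-1-\ve}_e$. This proves the first identity. The second one holds for the space-time mollifications of $u$. These converge to $u$ locally in $\LL^{0,\sigma}$ for $\sigma\in(1,\alpha+1)$, and the identity passes to the limit by continuity of Young's product.
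\end{proof}

\section{Schauder Estimates}\label{app:schauder}

In this appendix $\|\cdot\|$ denotes the supremum norm with the relevant weight, and the given functions have norm one.

\begin{proof}[Proof of Lemma~\ref{lem:schauder}]
Let either $y=P_\cdot y_0$ and $\lambda=0$, or $y=VF$ and $\lambda=(\nu-\mu)_+$. In both cases $\sigma<2-2\lambda$. We have $e^{-c_0t4^j}\lesssim(t4^j)^{-\mu}$ and
\begin{equation}\label{eq:int}
\int_0^te^{-c_04^j(t-t')}\,t'^{-\nu}\,dt'\lesssim t^{-\nu}(t\wedge4^{-j})\lesssim t^{-\mu}4^{-j(1-\lambda)}.
\end{equation}
So (c) gives $\|\Delta_jy(t)\|\lesssim t^{-\mu}2^{-j\sigma}$ in both cases. For the time increments we write
\[
y(t+\tau)-y(t)=(P_\tau-1)y(t)+\int_t^{t+\tau}P_{t+\tau-t'}F(t')\,dt',
\]
with $F=0$ in the first case. In the integral we use $t'^{-\nu}\lesssim t^{-\mu}(t'-t)^{-\lambda}$, and then the first inequality of \eqref{eq:int} with $(\tau,\lambda)$ in place of $(t,\nu)$. The $j$-th block of each of the two terms is then bounded by a constant times $t^{-\mu}2^{-j\sigma}(1\wedge\tau4^j)^{1-\lambda}$. Since $0<\sigma<2-2\lambda$, the sum over $j$ is $O(t^{-\mu}\tau^{\sigma/2})$.
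\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ppara}]
Let $\phi_i=S_{i-1}Q_i\phi$, so that $\Pi=\sum_i\phi_i\Delta_iZ$. We claim that $\|\phi_i(t)\|\lesssim t^{-\mu}$ and that, at time $t$,
\begin{equation}\label{eq:moll}
\|\phi_i-\phi\|+2^{-i}\|\partial\phi_i\|+4^{-i}\big(\|\partial^2\phi_i\|+\|\partial_t\phi_i\|\big)\lesssim t^{-\nu}2^{-i\alpha}.
\end{equation}
If $\mu=0$, or if $Q_i\phi(t)$ only involves times in $[t/2,t]$, these are the usual bounds for mollifying an $\alpha$-H\"older function at the parabolic scale $2^{-i}$. Otherwise $t4^i\lesssim1$, and so $4^i\int_0^tt'^{-\mu}dt'\lesssim t^{-\mu}$. Then $\|\phi_i\|$ and each term on the left of \eqref{eq:moll} are $O(t^{-\mu})$. This suffices, because $t^{-\mu}\lesssim t^{-\mu-\alpha/2}2^{-i\alpha}$ and $\nu\ge\mu+\alpha/2$.

Lemma~\ref{lem:schauder} and $\partial_tZ=\hh\partial^2Z+X$ give
\begin{equation}\label{eq:Z}
\|\Delta_iZ\|\lesssim2^{-i(\alpha+1)},\qquad\|\partial_t\Delta_iZ\|\lesssim2^{i(1-\alpha)}.
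\end{equation}
As $Z(0)=0$, claim (iii) follows from (a). Next,
\begin{align*}
\Pi-\phi\prec Z&=\sum_i(\phi_i-S_{i-1}\phi)\Delta_iZ,\\
L\Pi-\phi\prec X&=\sum_i\big[(L\phi_i)\Delta_iZ-\partial\phi_i\,\partial\Delta_iZ+(\phi_i-S_{i-1}\phi)\Delta_iX\big].
\end{align*}
The summands have spectrum in dyadic annuli. By \eqref{eq:moll} and \eqref{eq:Z} their sizes are $t^{-\nu}2^{-i(2\alpha+1)}$ and $t^{-\nu}2^{-i(2\alpha-1)}$ respectively. This proves (ii) and, together with \eqref{eq:comm}, it proves (i) for $K=\Delta_j$.

If $K$ is an increment over a time $\tau$, then
\[
K\Pi(t)-\phi(t)KZ(t)=\sum_i\big[K\phi_i(t)\,\Delta_iZ(t+\tau)+(\phi_i-\phi)(t)\,K\Delta_iZ(t)\big].
\]
For $\tau4^i\le1$, the bounds on the time derivatives show that the $i$-th term is $O(t^{-\nu}\tau2^{i(1-2\alpha)})$. For $\tau4^i>1$ we have $\|K\phi_i\|+\|\phi_i-\phi\|\lesssim t^{-\nu}\tau^{\alpha/2}$, so the term is $O(t^{-\nu}\tau^{\alpha/2}2^{-i(\alpha+1)})$. Both ranges sum to $O(t^{-\nu}\tau^{\alpha+1/2})$, which completes the proof of (i).
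\end{proof}

\end{document}
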